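\documentclass[10pt,a4paper]{article}
\usepackage[margin=64pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathscr C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\bK}{\mathbf K}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\pf}[1][]{\paragraph{Proof#1:}}

\title{Computing Equivariant Stable Stems up to Subexponential Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
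\maketitle

\paragraph{Abstract:} For every finite group $G$ and all $\alpha,\beta\in RO(G)$, we show that the cyclic summands of the stable stem $\pi^G_{k\alpha+\beta}\Sp$ have limiting exponential growth rates as $k\to\infty$. We identify the rates through the $p$-adic de Rham cohomology of level structures on formal groups. When a Sylow $p$-subgroup has exponent $p$, a finite complex of Orlik--Solomon algebras gives all the rates. We work out examples for $C_p$, $C_p\times C_p$, $(\Z/p)^r$ and $A_5$.

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. A basic problem of equivariant homotopy theory is to compute $RO(G)$-graded homotopy groups. Liu \cite{Liu} assembled $\pi_V^G(X)$, for any $G$-spectrum $X$, from the subquotients of prime power order, and applied this to $H\underline\Z$ for $G=D_{2p}$ and $A_5$. That method takes the case of $p$-groups as its input.

We study the universal example, the stable stems $\pi^G_V=[S^V,\Sp]^G$, including the case of $p$-groups. These contain the classical stems, so an exact answer cannot be expected. However, Burklund \cite{Bur} proved that the $p$-torsion of $\pi_n\Sp$ is killed by $p^{o(n)}$. One can therefore ask for everything that is larger than this.

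\begin{question}\label{question}
Fix a prime $p$ and $\alpha,\beta\in RO(G)$. Write
$$\pi^G_{k\alpha+\beta}\otimes\Z_p\cong\bigoplus_i\Z_p/p^{e_i(k)},\qquad \infty\ge e_1(k)\ge e_2(k)\ge\cdots\ge0,$$
where $p^\infty=0$. Determine each $e_i(k)$ up to $o(k)$.
\end{question}

We let $k$ run through even integers. Odd $k$ are covered by replacing $\beta$ with $\alpha+\beta$.

For $H\subset G$, let $A=A_H$ be the largest abelian $p$-quotient of $H$. Let $\hat A$ be its character group, written additively, and let $\Lambda=\hat A\setminus0$. Let $m_\lambda$ be the multiplicity of $\lambda$ in the restriction of $\alpha\otimes\mathbb C$ to $H$, and put
$$T=[0,2]^\Lambda,\qquad f(w)=\tfrac12\sum_{\lambda\in\Lambda} m_\lambda w_\lambda .$$
For each $N\ge|A|$ we will construct an explicit complex of sheaves $\cC_N$ of $\Q_p$-vector spaces on $T$. Its stalk at $w$ computes the overconvergent de Rham cohomology of a space of formal group laws with $N$ parameters, equipped with torsion points of valuations $w_\lambda$. With $s=-\dim\beta^H$, define
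$$M_{H,N}(t)=\big(H^s(T,\{f\ge t\};\cC_N)\otimes\ori(\beta^H)\big)^{W_GH},\qquad t\in\R,$$
where $\ori$ is the orientation character. There are maps $M_{H,N}(t)\to M_{H,N}(t')$ for $t<t'$, and we will prove that they have finite rank. So $M_{H,N}$ is a persistence module with a barcode \cite{CSGO}. This is a multiset of intervals, called bars, and the rank of the map from $t$ to $t'$ counts the bars containing $[t,t']$, up to conventions at endpoints.

\begin{theorem}\label{main}
\textbf{(Main Theorem)} For every finite group $G$, every prime $p$ and all $\alpha,\beta\in RO(G)$, the limits
$$\ell_i=\lim_{k\to\infty}e_i(k)/k\in[0,\infty]$$
exist, and $\ell_i\to0$ as $i\to\infty$.

More precisely, let $\ell_i^N$ be the length of the $i$th longest bar of $\bigoplus M_{H,N}$, or $0$ if there is none. The sum runs over the conjugacy classes of subgroups with $\dim\alpha^H=0$. Then $\ell_i=\ell_i^N+O(1/N)$, uniformly in $i$.
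\end{theorem}

When $A_H$ is elementary abelian, the answer is combinatorial. For an $\F_p$-vector space $B$, let $OS(B)$ be the Orlik--Solomon algebra of $B\setminus0$ over $\Q_p$. It is the exterior algebra on classes $e_\lambda$ of degree one, $\lambda\in B\setminus 0$, modulo the elements $\sum_i(-1)^ie_{\lambda_1}\cdots\widehat{e_{\lambda_i}}\cdots e_{\lambda_n}$ for linearly dependent $\lambda_1,\dots,\lambda_n$. For a chain $\sigma=(B_0<\dots<B_j)$ of subgroups of $\hat A$, where $B_0=0$ is allowed, put
$$OS(\sigma)=OS(B_0)\otimes OS(B_1/B_0)\otimes\dots\otimes OS(B_j/B_{j-1}).$$
For $0\ne\lambda\in B_j$, let $e_\lambda\in OS(\sigma)$ be the generator in the first factor to which $\lambda$ belongs. An inclusion of chains induces a ring map $e_\lambda\mapsto e_\lambda$. Let $B^\perp\subset H$ be the common kernel of the characters in $B$, and set
$$c(0)=0,\qquad c(B)=\frac{\dim\alpha^{B^\perp}}{2(|B|-1)}\quad(B\neq0).$$
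The simplicial coboundary turns
\begin{equation}\label{Ot}
O_t=\bigoplus_{\sigma:\ \min_{B\in\sigma}c(B)<t}OS(\sigma)[-\dim\sigma]
\end{equation}
into an increasing family of finite cochain complexes.

\begin{theorem}\label{explicit}
If $A_H$ is elementary abelian and $\dim\alpha^H=0$, then for all $N$
$$M_{H,N}(t)\cong\big(H^s(O_t)\otimes\ori(\beta^H)\big)^{W_GH}$$
as persistence modules. Consequently, if a Sylow $p$-subgroup of $G$ has exponent $p$, the complexes \eqref{Ot} answer Question \ref{question} completely. In that case the number of non-zero $\ell_i$ is bounded in terms of $G$, and each finite non-zero $\ell_i$ has the form $c(B)-c(B')$.
\end{theorem}

For example, let $\sigma_1,\sigma_2$ be distinct sign representations of $G=C_2\times C_2$, and put $\alpha=\sigma_1+\sigma_2$. Up to errors $o(k)$ in the exponents,
\begin{equation}\label{klein}
\pi^G_{k\alpha-1}\approx\Z/2^{k/6},\qquad \pi^G_{k\alpha-2}\approx\Z/2^{k}\oplus\Z/2^{k/2}\oplus\Z/2^{k/6}.
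\end{equation}
For every other fixed $n$, the $2$-torsion of $\pi^G_{k\alpha+n}$ is killed by $2^{o(k)}$.

The ranks of the groups $\pi_V^G$ are known \cite{GM,GQ}. Degrees of maps between representation spheres were studied for groups of prime order by Landweber and Iriye \cite{Lan,Iri}, and for cyclic $p$-groups by Balderrama, Hou and Zhang \cite{BHZ}. The torsion has been computed in ranges for $C_2$ and $C_3$ \cite{GI,HZ}. For $C_2$, the one large summand that we find should be compared with Mahowald's work on the image of $J$ in projective spaces \cite{Mah}. We know of no earlier determination of the growth of the torsion for a non-cyclic group.

Our theorems say nothing further about the torsion killed by $p^{o(k)}$. When some $A_H$ is not elementary abelian, we do not obtain a finite combinatorial formula, and we do not know whether infinitely many $\ell_i$ can be non-zero.

The proof begins with Burklund's argument: Adams operations and the nilpotence theorem show that only one weight of the Adams--Novikov $E_2$-term matters. For the trivial group nothing is left. Equivariantly, what is left is a de Rham complex with poles along the Euler classes, and most of the paper is spent computing it. We use the description of the Landweber--Novikov algebra by vector fields \cite{BS}, Drinfeld's level structures \cite{Dri}, and a variant of the diagram of Abram and Kriz \cite{AK}. Rigid geometry was used to control chromatic homotopy groups up to isogeny in \cite{BSSW}. Orlik--Solomon algebras occur in a similar way in de Shalit's work on Drinfeld's symmetric space \cite{dS}.

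\paragraph{Structure of the paper:} In section 2 we split the problem and reduce it to abelian $p$-groups. In section 3 we replace the stems by de Rham complexes. In section 4 we localize these complexes over $T$ and prove Theorem \ref{main}. In section 5 we prove Theorem \ref{explicit}, and in section 6 we compute.

\paragraph{List of computations:} $C_p$ and $C_p\times C_p$: Proposition \ref{ranktwo}. $(\Z/p)^r$: Proposition \ref{heights}. $A_5$: Proposition \ref{A5}.

\paragraph{Notations:} All spectra are smashed with the $p$-adic sphere, so homotopy groups are tensored with $\Z_p$. We normalize $v(p)=1$ and $|z|=p^{-v(z)}$.

An \textbf{$n$-isogeny} is a map whose kernel and cokernel are killed by $p^n$. It has an inverse up to multiplication by $p^{2n}$. Hence a zigzag of isogenies between finitely generated modules changes each $e_i$ by at most a constant times the sum of their sizes $n$. An isogeny is \textbf{bounded} if $n$ is independent of $k$.

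\section{Reduction to abelian $p$-groups}

Let $I$ be the fiber of $\Sp\to MU$. We use the following form of the nilpotence theorem, due to Hopkins and Smith.

\begin{theorem}\label{HS}
\cite{DHS,Mat} There is a function $r(n)=o(n)$ such that $I^{\wedge r(n)}\wedge\tau_{\le n}\Sp\to\tau_{\le n}\Sp$ is null.
\end{theorem}

Smashing with $X$, we see that $I^{\wedge r(n)}\wedge X\to X$ is zero on $\pi_m$ whenever $X$ is $(m-n)$-connective.

Let $\varepsilon$ be the element of the Burnside ring of $H$ with mark $|H|$ at $H$ and mark $0$ at all proper subgroups. Then $\varepsilon^2=|H|\varepsilon$. For a module $M$ over the Burnside ring, let $\bar M$ be its base change to $\Z$ along the mark at $H$. The natural maps between $\bar M$ and $\varepsilon M$ compose to $|H|$. So a map whose kernel and cokernel are killed by $p^n\varepsilon^m$ induces an $O(n+m)$-isogeny on $\bar M$.

We identify $\gamma\in\Z^\Lambda$ with the virtual complex representation $\sum\gamma_\lambda\lambda$. Put $\gamma_H=(m_\lambda)_\lambda$.

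\begin{proposition}\label{split}
Let $V=k\alpha+\beta$. Then $\pi_V^G$ is connected by $o(k)$-isogenies to
$$\bigoplus_{(H)}\big(\bar\pi^{A_H}_{k\gamma_H/2+\dim V^H}\otimes\ori(\beta^H)\big)^{W_GH},$$
where $W_GH$ acts through its action on $A_H$.
\end{proposition}

\pf The restriction map $\pi_V^G\to\bigoplus_{(H)}(\bar\pi^H_V)^{W_GH}$ is a bounded isogeny. Indeed, the rational splitting of \cite[Appendix A]{GM} inverts it by transfers and Burnside idempotents, whose denominators depend only on $G$.

Let $H_0$ be the kernel of $H\to A$. The fiber of $\Phi^{H_0}:(S^{-V})^H\to(S^{-V^{H_0}})^A$ has a finite filtration. Its pieces are the $(-O(k))$-connective spectra
$$Y=(S^{-V^{H'}})_{hW},\qquad W=W_HH',\qquad H'\not\supset H_0.$$
On $Y$, the element $\varepsilon$ acts through $\Phi^{H'}\varepsilon\in\pi^0(BW)$. This class restricts to zero on every abelian $p$-subgroup of $W$, since no abelian $p$-quotient of $H$ has kernel $H'$. It is therefore nilpotent in $MU^0(BW)$. To see this, pull back injectively to the flag manifold of a faithful representation, which is a finite complex with abelian isotropy, and restrict injectively from each isotropy group to its Sylow $p$-subgroup.

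So a fixed power of $\varepsilon$ is null on $MU\wedge Y$, and thus lifts to a map $Y\to I\wedge Y$. By Theorem \ref{HS}, $\varepsilon^{o(k)}$ kills $\pi_0Y$ and $\pi_{-1}Y$. Hence $\bar\pi_V^H\to\bar\pi^A_{V^{H_0}}$ is an $o(k)$-isogeny.

If $U$ is a fixed representation with $U^A=0$, then $S(U)$ is a finite complex with proper isotropy, so the Euler class of $U$ is a bounded isogeny on $\bar\pi^A$. This allows us to discard the non-trivial $A$-summands of $\beta^{H_0}$. Finally, an automorphism of an $A$-representation acts on $\bar\pi^A$ by the sign of its determinant on the fixed subspace. Since $2\alpha$ underlies $\alpha\otimes\mathbb C$ and $k$ is even, we get the stated grading and Weyl action. $\Box$

\section{A de Rham model}

From now on $A$ is an abelian $p$-group. For $B\subset\hat A$, let $A_B$ be the quotient of $A$ with character group $B$.

\subsection{Level structures}

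Grade $L=\pi_*MU=\Z_p[u_1,u_2,\dots]$ by \textbf{weight}, which is half the degree, so that $u_n$ has weight $n$. We choose $u_{p^i-1}=v_i$ to be the coefficient of $z^{p^i}$ in $[p](z)$, and put $v_0=p$. Euler classes have weight $-1$, and power series rings are taken in the graded sense.

If $B$ has a basis with orders $p^{n_1},\dots,p^{n_r}$, then
$$R_B=MU^*(BA_B)=L[[x_1,\dots,x_r]]/([p^{n_i}](x_i)).$$
Let $x_\lambda$ be the Euler class of $\lambda\in B$. Put $\mathfrak m=(x_1,\dots,x_r)$ and $\Delta=\prod_{\lambda\ne0}x_\lambda$. Let $D_B$ be the image of $R_B$ in $R_B[1/\Delta]$. It is functorial for inclusions of subgroups.

\begin{lemma}\label{level}
\textbf{(a)} $\operatorname{gr}_{\mathfrak m}D_B=L/(v_0,\dots,v_{r-1})[x_1,\dots,x_r]$. The ring $D_B$ is a domain of characteristic $0$, in which every $x_\lambda$ with $\lambda\ne0$ divides $p$. The same holds after setting $u_n=0$ for all $n>N$, if $N\ge|A|$.

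\textbf{(b)} A power of $\varepsilon$ kills the kernel of $R_B\to D_B$, and $\varepsilon$ acts on $D_B$ as $|A|$.

\textbf{(c)} Derivations of $L$ extend uniquely to continuous derivations of $D_B[1/p]$. There is $c=c(A)$ such that, for the resulting integrable connection $\nabla$, the operator $p^c\nabla$ preserves every fractional ideal generated by a monomial in the $x_\lambda$.
\end{lemma}

\pf First let $B$ be elementary abelian. We construct rings $D_0=L,D_1,\dots,D_r$ whose associated graded rings are as in (a). Given $D_{i-1}$, it is a domain, and the $x_\mu$ for $\mu$ in the span of the first $i-1$ basis elements are distinct roots of $[p](z)$. So
$$g_i(z)=[p](z)\Big/\prod_\mu(z-x_\mu)\in D_{i-1}[[z]],\qquad g_i(0)\equiv v_{i-1}\pmod{\mathfrak m}.$$
Put $D_i=D_{i-1}[[x_i]]/g_i(x_i)$. The initial form $v_{i-1}$ is a non-zero-divisor, which gives the associated graded ring of $D_i$.

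For general $B$, lift the $g_i$ to power series over $L$ and substitute $[p^{n_i-1}](x_i)$ for $x_i$. The initial forms are still the regular sequence $v_0,\dots,v_{r-1}$. So the quotient $D$ of $L[[x]]$ by these series has the stated associated graded ring and is a domain. The same argument applies after truncation at $N$.

Specializing $v_r$ to $1$ and all other $u_n$ to $0$ gives a formal group of height $r$ over $\Z_p$. An embedding of $B$ in its torsion points shows that $p\Delta\neq0$ in $D$. By construction the kernel of $R_B\to D$ is killed by a power of $\Delta$, so $D=D_B$. If $\mu$ has order $p$, then $[p](x_\mu)=0$ shows that $x_\mu$ divides $p$. Every $\lambda\ne 0$ has such a multiple $\mu$, and $x_\lambda$ divides $x_\mu$. This proves (a).

The element $\varepsilon$ vanishes on $\ker\lambda$, so by the Gysin sequence a power of it is divisible by $\Delta$. Also $|A|-\varepsilon$ acts as a rational combination of transfers from proper subgroups of $A_B$, and $\Delta$ kills these transfers. This proves (b).

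For (c), differentiate the equations $[p^{n_i}](x_i)=0$. The series $[p^n]'(z)$ is $p^n$ times a unit, so $\nabla$ exists and has bounded denominators. So does $\nabla x_\lambda/x_\lambda$, since $x_\lambda$ divides $p$. $\Box$

\subsection{The complex $K_N(\gamma)$}

Consider the poset of pairs $(J,U)$ of subsets of $\Lambda$ with $J\cup U=\Lambda$, ordered by inclusion. It is a product of cospans. A diagram on it has a total complex, with $(J,U)$ placed in degree $|J\cap U|$.

Let $B$ be the subgroup generated by $J$. Write $x^\gamma=\prod_{\lambda\in B\setminus0}x_\lambda^{\gamma_\lambda}$, and let $[x_U^{-1}]$ mean that we invert $x_\lambda$ for all $\lambda\in U\cap B$. For a graded free $\Z_p$-module $M$ of finite type in non-negative weights, define
$$\mathcal T_\gamma(M)=\operatorname{Tot}_{(J,U)}\ (x^\gamma D_B\hot M)[x_U^{-1}].$$
The structure maps are the natural ones. They are defined because every character outside $J$ lies in $U$.

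Filter by $|J|$. The piece indexed by $J$, which we call a \textbf{layer}, is the local cohomology complex with respect to $(x_\lambda)_{\lambda\in J}$ of a module on which the other $x_\lambda$, $\lambda\in B\setminus 0$, are invertible. Since the $x_\lambda$ with $\lambda\in J$ generate $\mathfrak m$, the layer is acyclic unless $J=B\setminus0$. In that case, by Lemma \ref{level}(a), its only cohomology is
\begin{equation}\label{layer}
N_B(\gamma)\otimes M\ \text{ in degree }r,\qquad N_B(\gamma)=H^r_{\mathfrak m}(x^\gamma D_B).
\end{equation}
For $B\neq0$, the module $N_B(\gamma)$ is finite in each weight and vanishes in weights $\le-\sum_{\lambda\in B\setminus0}\gamma_\lambda$. Also $N_0(\gamma)=L$.

Take $M=\bigwedge^*(du_1,du_2,\dots)$, with the differential $p^c\nabla$. Set $u_n=du_n=0$ for $n>N$, and take the part of weight zero. We call the resulting complex $K_N(\gamma)$. It is bounded, and by \eqref{layer} its cohomology is finitely generated.

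\begin{theorem}\label{model}
Fix $\gamma\in\Z^\Lambda$.

\textbf{(a)} If $|m|/k$ stays in a compact subset of $(0,\infty)$, then $p^{o(k)}$ kills $\bar\pi^A_{k\gamma+m}$.

\textbf{(b)} For fixed $s$, the group $\bar\pi^A_{k\gamma-s}$ is connected to $H^sK_N(k\gamma)$ by isogenies of total size at most $Ck/N+o(k)$, with $C$ independent of $N$. They commute with the automorphisms of $A$ that fix $\gamma$.
\end{theorem}

\pf We divide the proof into four steps.

\paragraph{Step 1: a spectral sequence.} For a spectrum $Y$ with trivial action, define a diagram of $A$-spectra
$$\mathcal R_Y(J,U)=\bigwedge_{\lambda\in U}S^{\infty\lambda}\wedge\operatorname{inf}_{A_B}^AF(EA_{B+},Y).$$
Then $Y\simeq\lim\mathcal R_Y$. Indeed, $Y$ is the limit of the diagram $\bigwedge_{\lambda\in U}S^{\infty\lambda}\wedge Y$, which maps to $\mathcal R_Y$. On the layer indexed by $J$, this map is smashed with $\bigwedge_{\lambda\in J}S(\infty\lambda)_+\simeq EA_{B+}$, so it is an equivalence.

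Let $X=(S^{-k\gamma})^A$. Apply $(\mathcal R_Y\wedge S^{-k\gamma})^A$ to the Adams tower $Y=I^{\wedge i}$, and filter by $i+|J\cap U|$. We get a tower $X^n$ with $X^0=X$, on which $\varepsilon$ acts, and maps of towers
$$I^{\wedge n}\wedge X\to X^n\to I^{\wedge(n-|\Lambda|)}\wedge X.$$
The spectrum $X$ is $(-O(k))$-connective. By Theorem \ref{HS} there is $\rho=o(k)$ such that all the maps $X^{n+\rho}\to X^n$ vanish on homotopy in the degrees $O(k)$ that concern us. So in the spectral sequence $E_2^{n,t}\Rightarrow\pi_{t-n}X$, only filtrations $n<\rho$ and differentials of length at most $\rho$ contribute.

Let $\mathbb G$ be the group scheme of power series $z+b_1z^2+\cdots$, and let $\bar\cO$ be the augmentation ideal of $\Z_p[b_1,b_2,\dots]$. The spectrum $\bigwedge_{\lambda\notin B}S^{\infty\lambda}$ computes geometric fixed points for the kernel of $A\to A_B$. It follows that $E_1^{*,t}=0$ for odd $t$, and that $E_1^{*,2j}$ is the weight $j$ part of the cobar complex $\mathcal T_{k\gamma}(\bar\cO^{\otimes *})$, formed with $R_B$ and its Thom class in place of $x^{k\gamma}D_B$. By Lemma \ref{level}(b), $\bar E_2$ is boundedly isogenous to the cohomology of $\mathcal T_{k\gamma}(\bar\cO^{\otimes *})$ itself.

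\paragraph{Step 2: non-zero weights are small.} This step follows \cite[\S2]{Bur}. Put $l=1+p^2|A|$. The Adams operation $\psi^l$ is a ring map $MU\to MU$, so it induces a self-map of the cobar resolution which is cosimplicially homotopic to the identity. On the other hand, $\psi^l x_\lambda=[l](x_\lambda)/l=x_\lambda/l$. So $\psi^l$ acts on the weight $j$ part of $\mathcal T_{k\gamma}(\bar\cO^{\otimes *})$ as $l^j$. Hence $\varepsilon E_2^{n,2j}$ is killed by $p^{C+v(j)}$ when $j\ne0$.

Over an interval of $O(\rho)$ integers of size $O(k)$, the sum of these exponents is $O(\rho+\log k)=o(k)$. This proves (a).

For $m=-s$, every contributing group other than $E_\infty^{s,0}$ has $t\ne0$. So does the other end of every differential into or out of $E^{s,0}$. Thus $\bar\pi^A_{k\gamma-s}$ is $o(k)$-isogenous to the weight zero part of $H^s\mathcal T_{k\gamma}(\bar\cO^{\otimes *})$.

\paragraph{Step 3: from the cobar complex to forms.} Each comparison below is a natural map of complexes $\mathcal T_{k\gamma}(-)$. We may therefore estimate it on the layers \eqref{layer}. Write $Q=N_B(k\gamma)$. It vanishes in weights below $-n_0$, where $n_0=k\sum|\gamma_\lambda|$.

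Let $\mathfrak g$ be the Lie algebra of $\mathbb G$. Each $Q\otimes\Omega^q_{\mathbb G}$ is an extended comodule with invariants $Q\otimes\bigwedge^q\mathfrak g^*$. So the cobar complex of $Q\otimes\Omega^*_{\mathbb G}$ is quasi-isomorphic to the Chevalley--Eilenberg complex of $Q$.

Contraction with the Euler vector field shows that multiplication by $i$ is null-homotopic on the weight $i$ part of $\Omega^*_{\mathbb G}$. Hence the cohomology of the cone of $Q\to Q\otimes\Omega^*_{\mathbb G}$ is killed by $p^{O(\log k)}$ in weights $\le0$. Only boundedly many cobar degrees affect $H^s$. So in weight zero and degree $s$, the cobar and Chevalley--Eilenberg cohomologies are $O(\log k)$-isogenous.

The action of $\mathfrak g$ on $L$ gives a map $\Omega^1_L\to L\otimes\mathfrak g^*$. By Lazard's theorem its matrix is triangular. The $n$th diagonal entry is a unit, unless $n+1$ is a power of $p$, in which case it has valuation $1$. In weights at most $n_0$, the determinant thus has valuation $O(\log k)$, and it kills the kernel and cokernel of each map $Q\otimes_L\Omega_L^q\to Q\otimes\bigwedge^q\mathfrak g^*$.

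By the uniqueness in Lemma \ref{level}(c), these maps carry $p^c\nabla$ to $p^c$ times the Chevalley--Eilenberg differential. Rescaling that differential by $p^c$ changes $H^s$ by a bounded isogeny.

\paragraph{Step 4: truncation.} Let $\mathfrak a$ be the differential ideal of $\Omega_L^*$ generated by the $u_n$ with $n>N$. By Lemma \ref{level}(a), passing to the layers commutes with reduction modulo $\mathfrak a$. The weight zero part of $\mathfrak a(Q\otimes_L\Omega_L^*)$ is filtered by the powers $\mathfrak a^j$, with $1\le j\le n_0/N$.

Let $\iota$ be contraction with $\sum_{n>N}u_n\partial/\partial u_n$. The null-homotopic operator $p^c(\nabla\iota+\iota\nabla)$ acts on the $j$th graded piece as $p^cj$. So the cohomology is killed by $\prod_{j\le n_0/N}p^cj$, whose valuation is at most $(c+1)n_0/N$. This proves (b). $\Box$

\section{Localization and barcodes}

In this section $N$ is fixed, and $L$, $D_B$ and $N_B$ are truncated at $N$.

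\subsection{Lattices attached to polytopes}

The sum $\bK=\bigoplus_\gamma K_N(\gamma)$ is a complex of $\Z^\Lambda$-graded modules over $\Z_p[a]=\Z_p[a_\lambda:\lambda\in\Lambda]$. Here $a_\lambda$ is the inclusion $K_N(\gamma)\to K_N(\gamma-\lambda)$.

We use the following functorial finite free resolution of a graded module $M$. First replace $M$ by the two-term complex $M'=[\ker\to\Z_p\{M\}]$, where $\Z_p\{M\}$ is free on the non-zero homogeneous elements. Then take the Koszul resolution $\Z_p[a]\otimes\bigwedge^*(\Z_p^\Lambda)\otimes M'$. Each generator has degree within a bounded distance of a degree in which $M\ne0$.

Let $\{b\}$ be a homogeneous basis for the resulting resolution of $\bK$, and let $\gamma_b$ be the degree of $b$. For a polyhedron $P\subset\R_{\ge0}^\Lambda$, let $\cO_P$ be the subring of $\Q_p[a^{\pm1}]$ spanned over $\Z_p$ by the monomials $p^ja^\eta$ with $j+\eta\cdot w\ge0$ on $P$. The degree $\gamma$ part of $\bK\otimes^{\mathbb L}_{\Z_p[a]}\cO_P$ is
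\begin{equation}\label{KP}
K_P(\gamma)=\bigoplus_b p^{\lceil\sup_{w\in P}(\gamma-\gamma_b)\cdot w\rceil}\Z_p\,b .
\end{equation}
These are all subcomplexes of one complex $\bigoplus\Q_pb$. When $P$ is the whole orthant, we recover $K_N(\gamma)$ up to quasi-isomorphism.

A hat denotes $p$-adic completion. Put $C_P=\hat K_P(0)[1/p]$, a complex of Banach spaces. Let $\cC_N$ be the complex of sheaves on $T$ associated with $U\mapsto\lim_{P\subset U}C_P$. Its stalk at $w$ is the colimit of the $C_P$ over the polytope neighborhoods of $w$. These constructions apply to any bounded complex of graded $\Z_p[a]$-modules, and they preserve exact triangles.

\begin{lemma}\label{lattice}
\textbf{(a)} If $P=P_1\cup P_2$ and all three are convex, there is a degreewise split exact sequence
$$0\to K_P\to K_{P_1}\oplus K_{P_2}\to K_{P_1\cap P_2}\to0.$$

\textbf{(b)} If $a_\lambda$ is invertible on a complex and $\inf_Pw_\lambda>0$, then its $\hat K_P$ is acyclic.

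\textbf{(c)} If $w_\lambda\ge3/2$ on $P$ for some $\lambda$, then $p^2$ kills $H^*\hat K_P(\gamma)$. Consequently $H^sK_N(\gamma)\to H^s\hat K_T(\gamma)$ is an isogeny of size independent of $\gamma$.
\end{lemma}

\pf A segment from $P_1$ to $P_2$ meets $P_1\cap P_2$. So the supremum of a linear function on $P_1\cap P_2$ is the smaller of its suprema on $P_1$ and $P_2$. This gives (a). For (b), note that $a_\lambda$ is nilpotent in $\cO_P/p$.

For (c), the operator $p/a_\lambda$ acts on $\bK$ by Lemma \ref{level}(a), and $a_\lambda^2/p^3\in\cO_P$. Hence $p^2H^*=p^3H^*$. A $p$-divisible quotient of a derived $p$-complete module is zero, so $p^2H^*=0$. Now cut the orthant along the hyperplanes $w_\lambda=2$ and apply (a). $\Box$

\subsection{The stalks}

Let $\cX_B$ be the $p$-adic analytic space with coordinates $u_1,\dots,u_N,x_1,\dots,x_r$, cut out by the equations of $D_B$ in the region $|u_n|\le1$, $|x_i|<1$. Let $\cX_B(P)$ be the part where $(v(x_\lambda))_\lambda\in P$.

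Homogeneous power series converge on the larger region $|u_n|\max_i|x_i|^n<1$. Thus $\cX_B$ lies in a space with an action of $\mathbb G_m$. That space is \'etale over the $u$-coordinates, by the proof of Lemma \ref{level}(c). Let $\Omega^\dagger(\cX_B(P))$ denote the forms defined on some neighborhood of the compact set $\cX_B(P)$ in the Berkovich space.

Scaling by $\mathbb G_m$ translates $P$ in the direction $(1,\dots,1)$, changes the bounds on the $u_n$, and preserves forms of weight zero. So for these forms, enlarging $P$ also enlarges the discs in the $u$-directions:
\begin{equation}\label{dagger}
\operatorname{colim}_{P'}\Omega^*(\cX_B(P'))_0=\Omega^\dagger(\cX_B(P))_0 .
\end{equation}
Here $P'$ runs over the neighborhoods of $P$ in $\R_{>0}^{B\setminus0}$.

For a polytope $P\subset T$, let $\mathbf H^*(P)$ be the ind-system of the $H^*(C_{P'})$, over the neighborhoods $P'$ of $P$ in $T$. Call an ind-system \textbf{finite} if each term maps with finite rank to a later one. Finite ind-systems form a Serre class.

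\begin{proposition}\label{stalk}
Let $w\in[0,2)^\Lambda$, and let $\bK_B$ be the layer of $\bK$ indexed by $B\setminus0$. If $\operatorname{supp}w\ne B\setminus0$, the system $\mathbf H^*(w)$ for $\bK_B$ is ind-zero. If $\operatorname{supp}w=B\setminus0$, it is finite, and the stalk at $w$ is quasi-isomorphic to $\Omega^\dagger(\cX_B(w))_0$.
\end{proposition}

\pf For $\lambda\notin B$, the element $a_\lambda$ is invertible on $\bK_B$. So Lemma \ref{lattice}(b) settles the case $\operatorname{supp}w\not\subset B$.

Next suppose that $\operatorname{supp}w\subsetneq B\setminus0$. Let $\mathbf e$ be the indicator vector of $B\setminus0$. By \eqref{layer}, we may replace $\bK_B$ by a complex that vanishes in all degrees $\gamma$ with $\gamma\cdot\mathbf e\le0$. Then $\gamma_b\cdot\mathbf e$ is bounded below, and \eqref{KP} gives
$$C_{P+[0,\delta]\mathbf e}=C_P .$$
Also each $a_\mu$ with $\mu\in B\setminus0$ is locally nilpotent. If $P\subset\{w_\mu=0\}$, then $a_\mu$ is a unit in $\cO_P$, and so $C_P$ is acyclic.

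Cut the orthant by the hyperplanes on which two of the coordinates in $(B\setminus0)\setminus\operatorname{supp}w$ agree. On each closed piece, and on each intersection of pieces, one of these coordinates, say the $\mu$th, is the smallest. There, $w$ has a basis of neighborhoods of the form $P+[0,\delta]\mathbf e$ with $P\subset\{w_\mu=0\}$. Their complexes are acyclic, so Lemma \ref{lattice}(a) finishes this case.

Finally, let $\operatorname{supp}w=B\setminus0$. Consider neighborhoods $P\times[0,\delta]^{\Lambda\setminus B}$, with $P$ a rational polytope in the open orthant. Since the $a_\lambda$ with $\lambda\notin B$ are invertible, the second factor has no effect. By Lemma \ref{lattice}(b), we may project onto the term with $U\cap B=\emptyset$. In degree $\gamma=0$, we are left with the weight zero part of
$$(D_B\otimes^{\mathbb L}_{\Z_p[a]}\cO_P)\otimes\textstyle\bigwedge^*(du_1,\dots,du_N),\qquad a_\lambda\mapsto x_\lambda .$$

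The ring $\cO_P$ is finitely generated, and it becomes flat after inverting $p$. The graded ring $D_B$ is Noetherian. So the higher Tor groups, and the $p$-torsion in $\mathrm{Tor}_0$, have bounded exponent. The torsion-free quotient of $\mathrm{Tor}_0$ is obtained by adjoining to $D_B$ the elements $p^jx^\eta$ with $j+\eta\cdot w\ge0$ on $P$. After completing and inverting $p$, this is the affinoid algebra of $\cX_B(P)$. Rescaling $q$-forms by $p^{-cq}$, we get
$$C_{P\times[0,\delta]^{\Lambda\setminus B}}\simeq\Omega^*(\cX_B(P))_0 .$$
Now \eqref{dagger} identifies the stalk.

Restriction from a neighborhood of $P$ to $P$ factors through $\Omega^\dagger(\cX_B(P))_0$. This is a direct summand of the de Rham complex of a smooth affinoid dagger space over $\Q_p$. Such a complex has finite dimensional cohomology, by the theorem of Grosse-Kl\"onne \cite{GK}. $\Box$

\begin{corollary}\label{finite}
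For every polytope $P\subset T$, the system $\mathbf H^*(P)$ for $\bK$ is finite, and its colimit is $H^*(P;\cC_N)$.
\end{corollary}

\pf For points, this follows from Proposition \ref{stalk} and Lemma \ref{lattice}(c). We induct on $\dim P$.

By Lemma \ref{lattice}(a) and induction, $\mathbf H^*(P)$ is additive, modulo finite systems, under subdivision of $P$ by hyperplanes. Fix a neighborhood $P'$ of $P$. Each point of $P$ has a neighborhood to which $H^*(C_{P'})$ restricts with finite rank. Subdivide $P$ so finely that each piece lies in the interior of one of these neighborhoods. Additivity then shows that $H^*(C_{P'})$ restricts with finite rank to some neighborhood of $P$.

For the second claim, consider the cone of $\operatorname{colim}C_{P'}\to R\Gamma(P;\cC_N)$. It satisfies Mayer--Vietoris, and each of its cohomology classes vanishes near each point. The same induction shows that it is acyclic. $\Box$

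\subsection{From bars to elementary divisors}

Fix $\gamma\in\Z^\Lambda$ and write $T_t=\{w\in T:\gamma\cdot w\ge t\}$. Let $F_t$ be the fiber of $\hat K_T(0)\to\hat K_{T_t}(0)$.

If $t<t'$, then $T_t$ is a neighborhood of $T_{t'}$. By Corollary \ref{finite}, $H^*(C_T)$ is finite dimensional and $H^s(F_t)[1/p]\to H^s(F_{t'})[1/p]$ has finite rank. Moreover, this persistence module is interleaved arbitrarily closely with $H^s(T,T_t;\cC_N)$. Both are zero for $t\ll0$ and constant for $t\gg0$. So they have only finitely many bars longer than any given positive number.

\begin{proposition}\label{bars}
As $k\to\infty$, the number $e_i(H^sK_N(k\gamma))/k$ tends to the length of the $i$th longest bar of $t\mapsto H^s(T,T_t;\cC_N)$. The same holds for the isotypic part for any sign character of a group acting on $A$ and fixing $\gamma$.
\end{proposition}

\pf Fix $n$. Up to a bounded isogeny, we may assume that $k=nk'$. Put $q=p^{k'}$. Let $t_0=\min_T\gamma\cdot w$ and $t_j=t_0+j/n$, and let $t_m=\max_T\gamma\cdot w$. Write $K_j=K_{T_{t_j}}(0)$, so that $K_j=0$ for $j>m$.

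The transition maps make $\mathbf F=\bigoplus_{j\ge0}F_{t_j}$ into a complex of graded $\Z_p[\tau]$-modules. We compute the derived quotient $\mathbf F/(\tau-q)$ in two ways.

\paragraph{Step 1: comparison with $K_N(k\gamma)$.} The complex $\mathbf F/(\tau-q)$ is the fiber of
$$\hat K_0\longrightarrow\Big(\bigoplus_{j\le m}K_j\tau^j\Big)\Big/(\tau-q).$$
Solving $y=(q-\tau)\sum y_j\tau^j$ shows that the kernel is the completion of $\bigcap_jq^{j+1}K_j$. By \eqref{KP},
$$qK_T(k\gamma)\subset p^{kt_0}\bigcap_jq^{j+1}K_j\subset K_T(k\gamma).$$

We claim that $q$ kills the cokernel. Work with one basis element $b$, and let $p^{g_j}b$ generate its summand of $K_j$. The cokernel has generators $y_0,\dots,y_m$ and relations
$$y_0=0,\qquad qy_j=p^{g_j-g_{j+1}}y_{j+1},\qquad qy_m=0 .$$
The function $t\mapsto\max_{T_t}(-\gamma_b\cdot w)$ is concave. So the sequence $g_j+jk'$ first weakly increases and then weakly decreases. In the increasing range, $qy_{j+1}$ is a multiple of $qy_j$. In the decreasing range, $qy_j$ is a multiple of $qy_{j+1}$. Working inward from the two ends proves the claim.

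By Lemma \ref{lattice}(c), $H^s(\mathbf F/(\tau-q))$ is therefore $O(k'+1)$-isogenous to $H^sK_N(k\gamma)$.

\paragraph{Step 2: comparison with the bars.} Put $\mathbf M^s=H^s\mathbf F$. Choose finitely many cocycles $z_h$ that span the image of $H^s(F_{t_j})[1/p]$ in $H^s(F_{t_{j+1}})[1/p]$. Consider the Banach space of triples $(z,y,(c_h))$, where $z$ is a cocycle of $F_{t_j}[1/p]$ and $\tau z=dy+\sum c_hz_h$. It surjects onto the space of cocycles $z$. By the open mapping theorem, $y$ and the $c_h$ can be chosen bounded in terms of $z$.

It follows that $p^C\tau\mathbf M^s$ is finitely generated over $\Z_p[\tau]$, for some $C$ independent of $k$. It is then boundedly isogenous to a finite sum of shifts of modules $\Z_p[\tau]/\tau^{n_i}$, with $n_i\le\infty$. By stability of barcodes \cite{CSGO}, $n_i/n$ is the length of the $i$th bar up to $O(1/n)$.

On a module killed by $p^C\tau$, the kernel and cokernel of $\tau-q$ are killed by $p^Cq$. On $\Z_p[\tau]/\tau^{n_i}$, the map $\tau-q$ is injective with cokernel $\Z_p/q^{n_i}$. Thus the exact sequence
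$$0\to\mathbf M^s/(\tau-q)\to H^s(\mathbf F/(\tau-q))\to\ker(\tau-q\,|\,\mathbf M^{s+1})\to0$$
gives $e_i/k=n_i/n+O(1/n)+o(1)$. Now let $n\to\infty$.

The complexes and comparison maps are equivariant. So the argument also applies to the isotypic part of $\mathbf M^s$. $\Box$

\pf[ of Theorem \ref{main}] Apply Proposition \ref{split}. By Theorem \ref{model}(a), the subgroups with $\dim\alpha^H\ne0$ contribute only groups killed by $p^{o(k)}$. For the others, apply Theorem \ref{model}(b) and Proposition \ref{bars}, with $\gamma=\gamma_H$ and with $k/2$ in place of $k$. This gives
$$\ell_i^N-C/N\le\liminf e_i(k)/k\le\limsup e_i(k)/k\le\ell_i^N+C/N$$
for all $i$ and $N$. So the limit exists. Since $\ell_i^N\to0$ for each fixed $N$, we also get $\ell_i\to0$. $\Box$

\section{Elementary abelian groups}

Now let $A$ be elementary abelian. Let $\Sigma\subset T$ be the set of all $w$ such that $\sum w_\lambda\le1$ and $w_{\lambda+\mu}\ge\min(w_\lambda,w_\mu)$, where $w_0=\infty$.

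The superlevel sets of such a $w$ are subgroups. Thus $\Sigma$ is the order complex of the poset of subgroups of $\hat A$. The vertex $0$ is the origin, and the vertex $B\ne0$ is the indicator vector of $B\setminus0$ divided by $|B|-1$. If $\dim\alpha^H=0$, the value of $f$ at the vertex $B$ is $c(B)$.

\subsection{The fibers}

We compare $\cX_B$ with a space that carries a Frobenius. Put $z_0=0$ and
$$\cY_B=\{(z_\lambda)_{\lambda\in B\setminus0}:\ 0<|z_\lambda|<1,\ \ |z_{\lambda+\mu}-z_\lambda-z_\mu|\le|z_\lambda z_\mu|\}.$$
The Euler classes define a map $\cX_B\to\cY_B$, compatible with the projections for $B\subset B'$. Define $\cY_B(P)$ and its overconvergent forms inside the ambient torus. The scaling argument for \eqref{dagger} applies to $\cY_B$ as well.

\begin{lemma}\label{fiber}
Let $w$ have support $B\setminus0$. If $w\notin\Sigma$, then $\cX_B(w)$ is empty. If $w$ lies in the open simplex $\sigma$ of $\Sigma$, then
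$$H^*\Omega^\dagger(\cY_B(w))_0\cong H^*\Omega^\dagger(\cX_B(w))_0\cong OS(\sigma),$$
and $d\log z_\lambda$ corresponds to $e_\lambda$.
\end{lemma}

\pf Let $r$ be the rank of $B$. Weierstrass division in $L[[x]][[z]]$ gives
$$[p](z)=h(z)\prod_{\lambda\in B}(z-x_\lambda)+\sum_{j<p^r}c_jz^j .$$
Here $x_\lambda$ is the formal sum of basis elements with coefficients in $\{0,\dots,p-1\}$. Put $u=h(0)$. Modulo $\mathfrak m$, we have $c_{p^i}\equiv v_i$ for $i<r$, and $u\equiv v_r$. So we can use $c_p,\dots,c_{p^{r-1}},u$ as coordinates in place of $v_1,\dots,v_r$.

All the $c_j$ vanish in $D_B$, and $c_1=p\mp u\Delta$. Comparing associated graded rings by Lemma \ref{level}(a), we obtain
\begin{equation}\label{equation}
D_B\cong\Z_p[u,u'][[x]]/(p\mp u\Delta),
\end{equation}
where $u'$ denotes the remaining generators. So $\cX_B(w)\neq\emptyset$ forces $\sum w_\lambda\le1$. The map to $\cY_B$ forces the other inequalities defining $\Sigma$.

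Now let $w\in\Sigma$. Choose the basis of $B$ to be adapted to the flag $\sigma$. Let $l_\lambda$ be the linear form, with coefficients in $\{0,\dots,p-1\}$, that expresses $\lambda$ in this basis. Put
$$\mathcal Z=\{\xi\in\mathbb A^r:\ v(l_\lambda(\xi))=w_\lambda\text{ for all }\lambda\in B\setminus0\}.$$
Adding one basis element at a time shows that $|z_\lambda-l_\lambda|<|z_\lambda|$ on $\cY_B(w)$. So the basis coordinates give a map $\cY_B(w)\to\mathcal Z$.

In the same way, over $\mathcal Z$ we have $\Delta=(1+\eta)\prod l_\lambda$ with $|\eta|<1$, where $\eta$ may depend on $u$ and $u'$. The map $u\mapsto u(1+\eta)$ is an automorphism of the unit disc. Since $\sum w_\lambda\le1$, equation \eqref{equation} has a unique solution $u$ in that disc. These statements persist on small neighborhoods. So the germ of $\cX_B(w)$ is the germ of $\mathcal Z$ times a closed polydisc.

Setting $u'=0$ gives a section $\mathcal Z\to\cX_B(w)\to\cY_B(w)$. Once the absolute values $|z_\lambda|$ are fixed, the inequalities defining $\cY_B$ are linear. So the straight-line homotopy, with parameter in the closed unit disc, retracts $\cY_B(w)$ onto this section. By the overconvergent Poincar\'e lemma, $\cX_B(w)$, $\cY_B(w)$ and $\mathcal Z$ have the same cohomology.

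The space $\mathcal Z$ is a product over the steps $B_i/B_{i-1}$ of the flag. Each factor is the product of a circle $|\xi|=\text{const}$ with the tube of the complement of all $\F_p$-rational hyperplanes in a projective space. The circle contributes an exterior algebra on $d\log\xi$, as one sees from Laurent expansions. The tube contributes the rigid cohomology of that complement. This is the projective Orlik--Solomon algebra \cite{OS}, by the usual deletion--restriction argument with the Gysin sequence of \cite{Ber}; compare \cite{dS}.

Finally, functions whose ratio is within distance less than $1$ of $1$ have cohomologous logarithmic derivatives. This identifies the classes $e_\lambda$. They have weight zero, so the weight zero summand carries all the cohomology. $\Box$

\subsection{Gluing and formality}

Suppose that for each $B$ we are given a complex of sheaves $\mathscr F_B$ on the open orthant $\R_{>0}^{B\setminus0}$, with transitive pullback maps along the coordinate projections. These glue to a complex $\operatorname{Gl}(\mathscr F)$ on $\Sigma$. Its stalk at $w$ is the stalk of $\mathscr F_B$, where $B\setminus0=\operatorname{supp}w$. Its sections near $w$ are those obtained by pulling back sections of $\mathscr F_B$.

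Let $\mathscr X_B$ and $\mathscr Y_B$ be the sheaves of weight zero forms on $\cX_B$ and $\cY_B$, pushed forward along the valuation map. Let $\cC^B$ be the complex $\cC_N$ for the group $A_B$.

\begin{lemma}\label{glue}
The complex $\cC_N$ is acyclic off $\Sigma$, and there are natural quasi-isomorphisms
$$\cC_N|_\Sigma\longleftarrow\operatorname{Gl}(\cC^B)\longrightarrow\operatorname{Gl}(\mathscr X)\longleftarrow\operatorname{Gl}(\mathscr Y).$$
\end{lemma}

\pf The total complex $\mathcal T_\gamma$ is a cellular cochain complex of the cube $[0,1]^\Lambda$, with coefficients. If $\gamma$ is supported in $B$, the term $(J\cap B,U\cap B)$ for $A_B$ maps naturally to the term $(J,U)$ for $A$. So pullback along the projection of cubes gives transitive chain maps from the complex $\bK$ for $A_B$ to the complex $\bK$ for $A$. Our resolutions are functorial, so we get the left arrow.

The middle arrow is projection onto the term $(J,U)=(B\setminus0,\emptyset)$, followed by the evaluation of forms used in Proposition \ref{stalk}. It commutes with the pullbacks just defined.

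At a point with support $B\setminus0$, only the layer indexed by $B\setminus0$ contributes, by Proposition \ref{stalk}. The left arrow identifies these layers for $A_B$ and for $A$. The remaining claims are Proposition \ref{stalk} and Lemma \ref{fiber}. $\Box$

\pf[ of Theorem \ref{explicit}] Put $\mathscr Y=\operatorname{Gl}(\mathscr Y)$. By Lemma \ref{fiber}, its cohomology sheaves are constant on open simplices, with stalks $OS(\sigma)$ and generization maps $e_\lambda\mapsto e_\lambda$.

For such a complex, the cohomology of $\Sigma\cap\{f\ge t\}$ equals that of the full subcomplex $\Sigma_t$ spanned by the vertices with $c(B)\ge t$. It suffices to check this for the constant sheaves on closed simplices, where it follows from convexity. The cohomology of $(\Sigma,\Sigma_t)$ is computed by the total complex of the diagram
$$\sigma\mapsto R\Gamma(\operatorname{star}\sigma;\mathscr Y),\qquad\sigma\not\subset\Sigma_t .$$
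It remains to show that this diagram, on the poset of all simplices, is quasi-isomorphic to its cohomology.

The cohomology sheaves are constant along rays from the origin. So we may replace $\operatorname{star}\sigma$ by the conical set $\operatorname{star}(\sigma\setminus\{0\})$, which is all of $\Sigma$ when $\sigma=\{0\}$. We may also intersect it with $\{\sum w_\lambda<\delta\}$, for any small $\delta>0$.

The map $z_\lambda\mapsto z_\lambda^p$ preserves the inequalities defining $\cY_B$ as soon as $|p|\le|z_\lambda z_\mu|^p$ for all $\lambda,\mu$. This holds for small $w$. The map multiplies $w$ by $p$ and commutes with the projections. It therefore induces an endomorphism of our diagram in the derived category of diagrams.

Since $d\log z_\lambda^p=p\,d\log z_\lambda$, this endomorphism acts on $H^q$ as $p^q$. The eigenvalues are distinct, so the generalized eigenspace decomposition splits the diagram as $\bigoplus_qOS^q(\sigma)[-q]$. The splitting commutes with the automorphisms of $A$. The resulting total complex is $O_t$.

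If a Sylow $p$-subgroup of $G$ has exponent $p$, then every $A_H$ is elementary abelian. The complexes $O_t$ have dimension bounded in terms of $G$, and they change only when $t$ passes some $c(B)$. The last assertions now follow from Theorem \ref{main}. $\Box$

\section{Computations}

Let $O(\Sigma_t)=\bigoplus_{\sigma\subset\Sigma_t}OS(\sigma)[-\dim\sigma]$. If $t\le0$, then $\Sigma_t$ is a cone on the vertex $0$, and $O(\Sigma_t)\simeq\Q_p$. Hence $O_t$ is acyclic for $t\le0$. For $t>0$,
\begin{equation}\label{reduced}
O_t\simeq\operatorname{fib}\big(\Q_p\to O(\Sigma_t)\big).
\end{equation}
There is always one infinite bar in degree $0$. We write $y^+=\max(y,0)$.

\subsection{Ranks one and two}

\begin{proposition}\label{ranktwo}
If $A=C_p$, the only possible finite bar of $H^*(O_t)$ lies in degree $2$ and has length $c(\hat A)^+$.

Let $A=C_p\times C_p$. Let $d_0\ge\dots\ge d_p$ be the numbers $c(B)^+$ for the $p+1$ lines $B$, and let $d=c(\hat A)^+$. Then the finite bars have the following lengths, where $i$ runs from $1$ to $p-1$ and zeros are discarded:
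$$\begin{array}{c|c|c|c}
s=1&s=2&s=3&s=4\\ \hline
(d_i-d)^+&\ d_0-d_p,\quad|d_i-d|\ &(d-d_i)^+&d_p
\end{array}$$
\end{proposition}

\pf For $C_p$, the complex $O(\Sigma_t)$ is an exterior algebra on one generator if $0<t\le c(\hat A)$, and it is zero for larger $t$. Apply \eqref{reduced}.

In rank two, $c(\hat A)$ is the mean of the $c(B)$ over the lines. Let $t>0$, and let $m$ be the number of lines with $c(B)\ge t$.

If $t>d$, then $\Sigma_t$ consists of $m$ points. For $m\ge1$ we get $H^1(O_t)=\Q_p^{m-1}$ and $H^2(O_t)=\Q_p^m$. The transition maps in this range are surjective.

If $t\le d$, then $\Sigma_t$ is the cone with apex $\hat A$ on those $m\ge1$ points. Its part of Orlik--Solomon degree $0$ contributes nothing to \eqref{reduced}. The part of degree $1$ reduces to
$$\Q_p^{p+1}\to\Q_p^m,\qquad y\mapsto\Big(\sum_jy_j-y_i\Big)_{0\le i<m}.$$
This map is onto, and its kernel is $H^2(O_t)$. The part of degree $2$ is the coordinate projection
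$$\Big\{y\in\Q_p^{p+1}:\sum_j y_j=0\Big\}\to\Q_p^m .$$
Its kernel is $H^3(O_t)$ and its cokernel is $H^4(O_t)$. This gives the columns $s=1,3,4$.

For $s=2$, the transition maps are injective while $t\le d$, and one class is born at each $d_i<d$. On crossing $t=d$, the transition map is $y\mapsto(\sum_j y_j)(1,\dots,1)$. It is non-zero on the oldest class, which is born at $d_p$ and so survives until $d_0$. The other classes die at $d$, and new bars $(d,d_i]$ begin for $i\ge1$ with $d_i>d$. $\Box$

\medskip
For the example \eqref{klein}, the subgroups with $\alpha^H=0$ are $G$ and the diagonal. For $G$ we have $(d_0,d_1,d_2)=(\frac12,\frac12,0)$ and $d=\frac13$. For the diagonal we have $c(\hat A)=1$. Proposition \ref{ranktwo} gives the stated groups.

\begin{corollary}
There are $\alpha,\beta\in RO(G)$ for which the $p$-torsion of $\pi^G_{k\alpha+\beta}$ has exponentially growing exponent if and only if $p$ divides $|G|$.
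\end{corollary}

\pf If $p\nmid|G|$, every $A_H$ is trivial, and there are no finite bars. Otherwise take $\alpha=\R[G]-|G|/p$ and $\beta=-2$. A subgroup of order $p$ contributes a bar of length $|G|/2p$, on which its Weyl group acts trivially. $\Box$

\subsection{Higher rank}

By \eqref{equation}, a vertex of rank $r$ in $\Sigma$ parametrizes formal groups whose reduction has height $r$. Every height contributes to the torsion.

\begin{proposition}\label{heights}
Let $\lambda$ be a non-trivial complex character of $G=(\Z/p)^r$. The groups $\pi^G_{k\lambda-s}$ with $1\le s\le2r$ together contain at least $\prod_{i=1}^{r-1}(p^i-1)$ cyclic summands of order $p^{k/(p^r-1)+o(k)}$.
\end{proposition}

\pf Take $H=G$. Then $c(B)=1/(|B|-1)$ if $\lambda\in B$, and $c(B)=0$ otherwise. Consider the part of $O(\Sigma_t)$ of Orlik--Solomon degree $r$. It is independent of $t$ for $0<t\le1/(p^r-1)$, and it is zero for larger $t$. So it suffices to compute its Euler characteristic.

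The top degree of $OS(\F_p^h)$ has dimension $p^{\binom h2}$. The $q$-binomial theorem, with $q=p$, gives
$$\sum_h(-1)^h\binom nh_pp^{\binom h2}=0\qquad(n>0).$$
By induction, the sum of $(-1)^j\dim OS^n(\sigma)$ over the chains $0=B_0<\dots<B_j=\F_p^n$ is $(-1)^n$. Now sort the chains in $\Sigma_t$ by their smallest member, which contains $\lambda$. The Euler characteristic is
$$\sum_{h=1}^r(-1)^{r-h}\binom{r-1}{h-1}_pp^{\binom h2}=\prod_{i=1}^{r-1}(p^i-1),$$
again by the $q$-binomial theorem. $\Box$

\subsection{The group $A_5$}

\begin{proposition}\label{A5}
Let $V$ be a three-dimensional irreducible representation of $A_5$. Up to errors $o(k)$ in the exponents,
$$\pi^{A_5}_{kV-2}\approx\Z/2^{k/2}\oplus\Z/2^{k/2},\qquad\pi^{A_5}_{kV-4}\approx\Z/2^{k/2}.$$
For fixed $n$ and $p$, the groups $\pi^{A_5}_{kV+n}$ have no other $p$-torsion of exponentially large order.
\end{proposition}

\pf The subgroups with $V^H=0$ are $C_2\times C_2$, $D_6$, $D_{10}$, $A_4$ and $A_5$. At odd primes, the only non-trivial $A_H$ among these is the quotient $C_3$ of $A_4$, and there $c=0$.

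Let $p=2$. The groups $D_6$ and $D_{10}$ are self-normalizing, with $A_H=C_2$ and $c(\hat A)=\frac12$. Each contributes one bar in degree $2$. For $C_2\times C_2$ we have $d_0=d_1=d_2=d=\frac12$, so there is one bar, in degree $4$. The Weyl group $C_3$ acts trivially on it. $\Box$

\end{document}
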